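\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hg}{\widehat g}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sw}{sw}

\title[Log-concavity of dual Grothendieck polynomials]
{Splitting Coefficients and Log-Concavity of Dual Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

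\begin{document}
\raggedbottom

\begin{abstract}
We prove the Lam--Postnikov--Pylyavskyy log-concavity inequalities
in the $K$-homology of Grassmannians.
They hold for arbitrary skew shapes and for the full alcoved order
on pairs of shapes.
In top degree, they reduce to Speyer's theorem and its skew extension.
The proof uses a new rule for multiplying dual stable Grothendieck
polynomials, in which the two factors play symmetric roles.
We also obtain inequalities for any number of factors and for sums
over convex families of shapes.
\end{abstract}

\maketitle

\section{Introduction}

The dual stable Grothendieck polynomials $g_\lambda$ form a basis
of the ring of symmetric functions and describe the $K$-homology
of Grassmannians \cite{lp2007hopf}. Their products have the form
\[
 g_\lambda g_\mu
 =\sum_\nu(-1)^{|\lambda|+|\mu|-|\nu|}d^{\,\nu}_{\lambda,\mu}\,g_\nu,
 \qquad d^{\,\nu}_{\lambda,\mu}\in\ZZ_{\geq0}.
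\]
The \emph{splitting coefficients} $d^{\,\nu}_{\lambda,\mu}$ are the
coproduct constants of Buch's bialgebra of stable Grothendieck
polynomials $G_\nu$. Geometrically, they compute the pullback of
Schubert structure sheaves along the direct sum map of Grassmannians
\cite{buch2002,ty2011sum}.
For $|\nu|=|\lambda|+|\mu|$, they are the Littlewood--Richardson
coefficients. We study how they change when $\lambda$ and $\mu$
move towards each other with fixed sum.

For integer vectors of the same length, write
$(x,y)\preceq(x',y')$ if $x+y=x'+y'$ and
\begin{equation}\label{eq:order}
 \min\{x_k-x_l,\,y_k-y_l\}\leq x'_k-x'_l\leq\max\{x_k-x_l,\,y_k-y_l\}
 \quad\text{for all }k,l.
\end{equation}
Lam, Postnikov, and Pylyavskyy conjectured that
Littlewood--Richardson coefficients increase in this order; see
\cite{dp2007support}. They proved the cases of the meet and join
and of the rounded midpoint \cite{lpp2007}, which answered questions
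of Okounkov \cite{okounkov1997} and Fomin--Fulton--Li--Poon
\cite{fflp2005}.
Speyer \cite{speyer2026} proved the full conjecture, and
Le--Nguyen \cite{ln2026skew} extended it to skew shapes.
Further correlation inequalities for Schur functions appear in
\cite{ccps2026,convexity2026}.

In $K$-theory the product and the coproduct have different
structure constants, so the problem splits into two.
For the product, Thomas--Yong \cite{ty2009jdt} conjectured the
meet--join inequality, and log-concavity in the full order is
proposed in \cite[Conjecture~7.1]{convexity2026}.
We do not treat those conjectures here.
Our subject is the problem for the coproduct.
We have not seen it recorded as a formal conjecture, and to our
knowledge even its meet--join case has not been proved.
Schur positivity of a difference of products does not decide it,
because Schur functions of consecutive degrees contribute to the
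coefficient of $g_\nu$ with opposite signs.

Our first result is a symmetric rule for the splitting coefficients.
Regard a skew shape $P=\lambda/\alpha$ with $n$ rows as the vector
$(\lambda,\alpha)\in\ZZ^{2n}$, and define $d^{\,\nu}_{P,Q}$ by
expanding $g_Pg_Q$ as above.
To a set-valued tableau of shape $\nu$ in the alphabet
$1<1'<\cdots<n<n'$, we attach integers $U_{i,r},L_{i,r}$ and
$U'_{i,r},L'_{i,r}$, which are corrected counts of the letters $i$
and $i'$ in the first $r$ rows.
Theorem~\ref{thm:rule} states that $d^{\,\nu}_{P,Q}$ counts the
tableaux of the appropriate content satisfying
\[
 U_{i+1,r}\leq L_{i,r-1},\qquad U'_{i+1,r}\leq L'_{i,r-1}.
\]
The main point is to exchange two adjacent letters of a set-valued
tableau in a way that transports the ballot condition
(Lemma~\ref{lem:transport}).
Example~\ref{ex:switch} shows that such an exchange cannot always
leave a box containing both letters in place.

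Our second result solves the log-concavity problem for the coproduct.
Theorem~\ref{thm:main} proves that
\[
 (P,Q)\preceq(P',Q')\quad\Longrightarrow\quad
 d^{\,\nu}_{P,Q}\leq d^{\,\nu}_{P',Q'}\quad\text{for every }\nu.
\]
The strategy is due to Speyer \cite{speyer2026}: one divides the
objects being counted into symmetric slices defined by difference
inequalities, and applies the Ahlswede--Daykin inequality
\cite{ad1978} to each slice.
Our rule supplies such slices in every degree.
Its construction draws on tableau switching \cite{bss1996} and on
Fomin's growth diagrams \cite[Appendix~1]{stanley1999}.
Interleaving two factors is also the idea behind the shuffle
tableaux of Nguyen--Pylyavskyy \cite{np2024}, and Bender--Knuth
involutions for set-valued tableaux were used by Ikeda--Shimazaki
\cite{is2014} to prove Buch's rule.

Finally, we deduce the meet--join, midpoint, and sorting
inequalities, identify the largest product of any number of factors
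with a given sum of shapes, and extend the theorem to convex
families (Proposition~\ref{prop:families}).
Section~\ref{sec:preliminaries} collects what we need about
set-valued tableaux and difference inequalities.
The symmetric rule is established in Section~\ref{sec:rule}.
Section~\ref{sec:concavity} contains the inequalities and ends with
two computations.\\

\noindent
\textbf{Use of AI tools.} This paper was written by an AI system.
No computer calculation was used in the proofs or the examples.

\section{Preliminaries}\label{sec:preliminaries}

Partitions are padded with zeros, and their diagrams are drawn in
English notation. We write $\ell(\nu)$ for the number of nonzero
parts of $\nu$, put $[a]_+=\max\{a,0\}$, and denote by $\one$ the
vector with all entries equal to $1$.

\subsection{Grothendieck polynomials and their duals}

A \emph{set-valued tableau} assigns a finite nonempty set of letters
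to each box of a diagram. Every letter in a box is at most every
letter in the box to its right, and is smaller than every letter in
the box below. The stable Grothendieck polynomial is
$G_\nu=\sum_T(-1)^{|T|-|\nu|}x^T$, summed over set-valued tableaux
of shape $\nu$, where $|T|$ is the total number of letters.
Write
\[
 G_\alpha G_\nu
 =\sum_\lambda(-1)^{|\lambda|-|\alpha|-|\nu|}
   c^{\,\lambda}_{\alpha,\nu}\,G_\lambda.
\]
The \emph{reading word} of a tableau lists its columns from right
to left, each column from top to bottom, and each box in decreasing
order. Buch's rule \cite[Theorem~5.4]{buch2002} says that
$c^{\,\lambda}_{\alpha,\nu}$ counts the set-valued tableaux of shape
$\nu$ and content $\lambda-\alpha$ such that adding $\alpha$ to the
content of any initial segment of the reading word gives a partition.

A \emph{skew shape with $n$ rows} is a vector
$P=(\lambda,\alpha)\in\ZZ^n\times\ZZ^n$ with $\lambda$ and $\alpha$
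weakly decreasing and $\alpha_i\leq\lambda_i$ for all $i$.
We also write $P=\lambda/\alpha$ and $|P|=\sum_i(\lambda_i-\alpha_i)$.
Empty rows are allowed, and a partition $\lambda$ is identified
with $\lambda/0$.
The polynomial $g_P$ is the sum, over all fillings of $P$ by positive
integers that weakly increase along rows and columns, of the monomial
in which the exponent of $x_j$ is the number of columns containing $j$.
It is unchanged under $P\mapsto P+\one$, and its part of top degree
is the skew Schur function $s_P$.

By \cite[Section~9]{lp2007hopf}, the $g_\nu$ form the basis dual to
the $G_\nu$ under the Hall inner product. Since
$g_\lambda(x,y)=\sum_\alpha g_\alpha(x)g_{\lambda/\alpha}(y)$,
duality gives
\begin{equation}\label{eq:skew-expansion}
 g_{\lambda/\alpha}
 =\sum_\nu(-1)^{|\lambda|-|\alpha|-|\nu|}c^{\,\lambda}_{\alpha,\nu}\,g_\nu
\end{equation}
for partitions $\alpha\subseteq\lambda$.
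Set $\hg_P=(-1)^{|P|}g_P$, and define $d^{\,\nu}_{P,Q}$ by
\[
 \hg_P\,\hg_Q=\sum_\nu d^{\,\nu}_{P,Q}\,\hg_\nu.
\]
Let $P=\lambda/\alpha$ and $Q=\mu/\beta$. After translating each
shape, we may assume that $\alpha_n\geq\mu_1$ and $\beta_n\geq0$.
The concatenations $(\lambda,\mu)$ and $(\alpha,\beta)$ are then
partitions. Their skew diagram consists of a copy of $P$ and a copy
of $Q$ with no common row or column, so its polynomial is $g_Pg_Q$.
Hence \eqref{eq:skew-expansion} yields
\begin{equation}\label{eq:d-as-c}
 d^{\,\nu}_{P,Q}=c^{\,(\lambda,\mu)}_{(\alpha,\beta),\,\nu}\geq0.
\end{equation}
We write $F\leq_gF'$ if $F'-F$ is a nonnegative combination of the
$\hg_\nu$. Multiplication by any $\hg_P$ preserves this relation.

\subsection{Strips and the ballot condition}

A \emph{strip} from a partition $\kappa$ to a partition $\pi$
consists of \emph{marks} $u_r\in\{0,1\}$, for $r\geq1$, and an
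\emph{offset} $A_0\in\ZZ$, subject to
\begin{equation}\label{eq:strip}
 \pi_r\geq\kappa_r,\qquad \pi_{r+1}\leq\kappa_r-u_r\qquad(r\geq1).
\end{equation}
Its \emph{profile} is the sequence defined by
\begin{equation}\label{eq:profile}
 A_r=A_{r-1}+\pi_r-\kappa_r+u_r.
\end{equation}
The profile is eventually constant, with value $A_\infty$, and we
call $(A_\infty,A_0)$ the \emph{type} of the strip.
A \emph{chain} is a sequence of strips, each starting where the
preceding one ends. A chain of two strips is called a \emph{pair}.
A pair with profiles $A$ and $A'$, in this order, is \emph{ballot} if
\begin{equation}\label{eq:ballot}
 A'_r\leq A_{r-1}\qquad(r\geq1).
\end{equation}

For fixed offsets, chains of $m$ strips from $\varnothing$ to $\nu$
correspond bijectively to set-valued tableaux of shape $\nu$ in an
ordered alphabet of $m$ letters.
A strip from $\kappa$ to $\pi$ places its letter in every box of
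$\pi/\kappa$, and also in the box $(r,\kappa_r)$ when $u_r=1$.
Indeed, the row condition allows a letter to join an occupied box
only if that box is last in its row of $\kappa$, and the column
condition is the second inequality in~\eqref{eq:strip}.
Thus $A_r-A_0$ counts the occurrences of the letter in the first
$r$ rows.

\begin{lemma}[Buch's rule by rows]\label{lem:buch}
Let $P=\lambda/\alpha$ and $Q=\mu/\beta$ have $n$ rows.
Then $d^{\,\nu}_{P,Q}$ is the number of chains
\[
 (S_1,\ldots,S_n,S'_1,\ldots,S'_n)
\]
from $\varnothing$ to $\nu$ such that $S_i$ has type
$(\lambda_i,\alpha_i)$, $S'_i$ has type $(\mu_i,\beta_i)$, and all
pairs $(S_i,S_{i+1})$ and $(S'_i,S'_{i+1})$ are ballot.
\end{lemma}

\begin{proof}
Translating $P$ or $Q$ changes neither side, so we may
use~\eqref{eq:d-as-c}. Buch's condition for the letters $n$ and
$n+1$ holds automatically because $\alpha_n\geq\mu_1$.
It remains to compare his condition for letters $j$ and $j+1$,
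having profiles $A$ and $A'$ with $A'_0\leq A_0$,
with~\eqref{eq:ballot}.

Suppose that the box $(r,c)$ contains $j+1$, and stop the reading
word just after this letter.
Every $j$ already read lies above row $r$, and every $j+1$ already
read lies in the first $r$ rows.
If the box is the leftmost one in its row containing $j+1$, then all
letters $j+1$ in these rows have been read.
Buch's condition therefore gives $A'_r\leq A_{r-1}$.
For a row without $j+1$, the inequality follows from the one for the
preceding row, or from $A'_0\leq A_0$.

Conversely, assume~\eqref{eq:ballot}.
An unread $j$ above row $r$ lies in a column $c'<c$.
The letters in the box $(r,c')$ are larger than $j$ and at most
$j+1$, so this box contains an unread $j+1$.
Different letters $j$ give different columns.
Removing all unread letters from the two sides of
$A'_r\leq A_{r-1}$ thus preserves the inequality, and the result is
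Buch's condition at $(r,c)$.
\end{proof}

\subsection{Difference sets}

A \emph{difference set} is a subset of $\ZZ^N$ defined by finitely
many inequalities $z_k-z_l\leq c$ with $c\in\ZZ$.
The nonempty ones are the $L$-convex sets of \cite{murota2003}.
The next lemma is due to Speyer \cite{speyer2026}, and we include a
proof. It uses the following case of the Ahlswede--Daykin theorem
\cite{ad1978}: finite subsets $E,F$ of a distributive lattice satisfy
\begin{equation}\label{eq:daykin}
 |E|\,|F|\leq|E\vee F|\,|E\wedge F|,
\end{equation}
where $E\vee F$ and $E\wedge F$ are the sets of pairwise joins and meets.

\begin{lemma}\label{lem:marginal}
Let $\cS\subseteq\ZZ^N$ be a difference set, and let
$\partial:\ZZ^N\to\ZZ^m$ be a coordinate projection with finite
fibers on $\cS$. Put $f(x)=|\cS\cap\partial^{-1}(x)|$.
If $(x,y)\preceq(x',y')$, then
\[
 f(x)f(y)\leq f(x')f(y').
\]
\end{lemma}

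\begin{proof}
The set $\cS$ is closed under coordinatewise maxima and minima and
under translation by $\pm\one$. By~\eqref{eq:daykin},
\begin{equation}\label{eq:supermodular}
 f(z)f(w)\leq f(z\vee w)f(z\wedge w),\qquad f(z+\one)=f(z).
\end{equation}
The support of $f$ is a difference set. Indeed, an integer variable
can be eliminated by requiring each of its lower bounds to be at most
each of its upper bounds, and these are again difference inequalities.

We may assume that $f(x)f(y)>0$. Put $a=x'-x$ and $b=y'-x$, so that
$y=x+a+b$. Condition~\eqref{eq:order} says that
$(a_k-a_l)(b_k-b_l)\geq0$ for all $k,l$.
We can therefore order the coordinates so that $a$ and $b$ are both
weakly decreasing. Modulo $\ZZ\one$, write
\[
 a=\one_{I_1}+\cdots+\one_{I_s},\qquad
 b=\one_{J_1}+\cdots+\one_{J_t},
\]
where each summand is the indicator vector of an initial segment.
Let $x_{i,j}$ be the sum of $x$, the first $i$ summands of $a$, and
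the first $j$ summands of $b$.
Each coordinate difference of $x_{i,j}$ lies between those of $x$ and
$y$, and hence $f(x_{i,j})>0$.

For $I\subseteq J$, the vectors $z+\one$ and $z+\one_I+\one_J$ have
join $z+\one+\one_I$ and meet $z+\one_J$.
Any two initial segments are nested, so~\eqref{eq:supermodular} gives
\[
 f(x_{i,j})f(x_{i+1,j+1})\leq f(x_{i+1,j})f(x_{i,j+1}).
\]
Multiply over $0\leq i<s$ and $0\leq j<t$, and cancel the common
positive factors.
\end{proof}

\section{A symmetric rule for splitting coefficients}\label{sec:rule}

\subsection{Coordinates on pairs of strips}

Fix partitions $\kappa\subseteq\rho$, and put
$p_r=\rho_{r+1}-\kappa_r$ for $r\geq1$.
Call the index $r$ \emph{tight} if $p_r\geq0$, and \emph{loose}
otherwise. The index $0$ is loose by convention. Set
\[
 e_r=\begin{cases}p_r,&r\text{ tight},\\0,&r\text{ loose},\end{cases}
 \qquad
 m_r=\rho_r-\kappa_r-e_{r-1}-e_r\quad(r\geq1).
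\]

Let $(S,S')$ be a pair of strips from $\kappa$ to $\rho$, with middle
partition $\pi$, marks $u,u'$, and profiles $A,A'$.
For $r\geq1$, define
\[
 t_r=\pi_r-\kappa_r-e_r,\qquad t'_r=\rho_r-\pi_r-e_{r-1},
\]
\[
 a_r=\begin{cases}u_{r-1},&r-1\text{ tight},\\0,&r-1\text{ loose},\end{cases}
 \qquad
 c_r=\begin{cases}0,&r\text{ tight},\\u_r,&r\text{ loose}.\end{cases}
\]
Thus $u_r=c_r+a_{r+1}$, and each mark of $S$ is assigned to exactly
one row. The conditions~\eqref{eq:strip} involving $\pi_r$ are
\[
 \pi_r\geq\kappa_r,\qquad \pi_r\geq\rho_{r+1}+u'_r,\qquad
 \pi_r\leq\rho_r,\qquad \pi_r\leq\kappa_{r-1}-u_{r-1},
\]
the last being absent for $r=1$.
They force $\pi$ to be a partition, and they are equivalent to
\begin{equation}\label{eq:raw}
 t_r+t'_r=m_r,\qquad t'_r\geq a_r,\qquad
 t_r\geq\begin{cases}u'_r,&r\text{ tight},\\0,&r\text{ loose}.\end{cases}
\end{equation}
In particular, the tuples $(t_r,t'_r,a_r,c_r,u'_r)$ can be chosen
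independently for different rows.

We now change coordinates to make these conditions symmetric.
Call row $r$ \emph{exceptional} if $r-1$ is tight, $r$ is loose,
$t'_r=0$, and $c_r=1$. In this case $a_r=0$. Put
\[
 y_r=t_r+a_r+c_r,\qquad y'_r=t'_r+u'_r,
\]
and define $b_r,b'_r,\varepsilon_r\in\{0,1\}$ by the table
\[
\begin{array}{c|c|l}
 r-1&r&(b_r,b'_r,\varepsilon_r)\\ \hline
 \text{tight}&\text{tight}&(a_r,u'_r,0)\\
 \text{loose}&\text{tight}&(0,0,u'_r)\\
 \text{loose}&\text{loose}&(c_r,u'_r,0)\\
 \text{tight}&\text{loose}&(a_r,u'_r,c_r)\quad\text{if row $r$ is not exceptional}\\
 \text{tight}&\text{loose}&(1,u'_r,0)\quad\text{if row $r$ is exceptional.}
\end{array}
\]

\begin{lemma}[Symmetric coordinates]\label{lem:coordinates}
For fixed offsets, this construction is a bijection from the pairs of
strips from $\kappa$ to $\rho$ to the families
$(y_r,y'_r,b_r,b'_r,\varepsilon_r)_{r\geq1}$ in
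$\ZZ^2\times\{0,1\}^3$ with the following properties.
\begin{enumerate}
\item If $r-1$ and $r$ are both tight or both loose, then
$\varepsilon_r=0$. If $r-1$ is loose and $r$ is tight, then
$b_r=b'_r=0$.
\item $y_r+y'_r=m_r+b_r+b'_r+\varepsilon_r$.
\item If $r$ is tight, then $y_r,y'_r\geq b_r+b'_r+\varepsilon_r$.
\item If $r$ is loose, then $y_r\geq b_r+\varepsilon_r$ and
$y'_r\geq b'_r+\varepsilon_r$.
\end{enumerate}
All five coordinates vanish for $r>\ell(\rho)$.
\end{lemma}

\begin{proof}
It suffices to consider one row, and we omit its index.
In the first line of the table, $c=0$, and~\eqref{eq:raw} requires
$t\geq u'$ and $t'\geq a$. These say that $y,y'\geq a+u'$.
In the second line, $a=c=0$, and the conditions $t\geq u'$, $t'\geq0$
say that $y,y'\geq u'$.
In the third line, $a=0$, and $t,t'\geq0$ say that $y\geq c$ and
$y'\geq u'$.

Suppose that $r-1$ is tight and $r$ is loose.
For $t'\geq1$, the map $(a,c)\mapsto(b,\varepsilon)$ is the identity
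of $\{0,1\}^2$. For $t'=0$, it sends $(0,0)$ to $(0,0)$ and $(0,1)$
to $(1,0)$. It therefore identifies the triples $(a,c,t')$ with
$t'\geq a$ and the triples $(b,\varepsilon,t')$ with
$t'\geq\varepsilon$. Since $y=t+b+\varepsilon$ and $y'=t'+b'$, the
conditions $t\geq0$ and $t'\geq\varepsilon$ are exactly~(4).

In every case, $t+t'=m$ is equivalent to~(2).
For $r>\ell(\rho)$, the index $r$ is tight and $m_r=0$, so (2)
and~(3) force all coordinates to vanish.
\end{proof}

Define the \emph{lower} and \emph{upper profiles} of $S$ in the pair
$(S,S')$ by $L_0=A_0$ and, for $r\geq1$,
\begin{equation}\label{eq:LU}
 L_r=L_{r-1}+e_{r-1}+y_r,\qquad
 U_r=\begin{cases}L_r+e_r+b_{r+1},&r\text{ tight},\\
                  L_r,&r\text{ loose}.\end{cases}
\end{equation}
The profiles $L',U'$ of $S'$ are given by the same formulas with
$A'_0,y',b'$ in place of $A_0,y,b$.

\begin{lemma}\label{lem:profiles}
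For $r\geq1$, let $\chi_r=1$ if row $r+1$ is exceptional, and let
$\chi_r=0$ otherwise. Then
\[
 \begin{aligned}
 L_r&=A_r-[p_r+u_r]_+,&\qquad U_r&=A_r+\chi_r,\\
 L'_r&=A'_r,& U'_r&=A'_r+[p_r+u'_{r+1}]_+.
 \end{aligned}
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:profile} gives
\[
 A_r-A_{r-1}=e_r+t_r+c_r+a_{r+1},\qquad
 A'_r-A'_{r-1}=e_{r-1}+y'_r.
\]
Hence $L_r=A_r-e_r-a_{r+1}$ and $L'_r=A'_r$ by induction, starting
from $e_0=a_1=0$.
If $r$ is loose, then $p_r\leq-1$, so both brackets vanish, as do
$e_r$, $a_{r+1}$, and $\chi_r$.
If $r$ is tight, then $e_r=p_r$ and $a_{r+1}=u_r$, while the table
gives $b_{r+1}=a_{r+1}+\chi_r$ and $b'_{r+1}=u'_{r+1}$.
\end{proof}

\subsection{Switching}

The conditions in Lemma~\ref{lem:coordinates} are unchanged when
$(y_r,b_r)$ and $(y'_r,b'_r)$ are exchanged in every row.
Making this exchange, and exchanging the two offsets, defines an
involution
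\[
 \sw(S,S')=(T',T)
\]
on the pairs of strips from $\kappa$ to $\rho$.
By~\eqref{eq:LU}, the second strip $T$ of the new pair has lower and
upper profiles $L,U$, and the first strip $T'$ has lower and upper
profiles $L',U'$.
Lemma~\ref{lem:profiles}, applied to the new pair, shows that
\begin{equation}\label{eq:switched-profile}
 \text{the profile of $T$ is $L$.}
\end{equation}
A lower profile has the same initial and final values as the profile
of its strip. Thus $T$ has the type of $S$, and $T'$ has the type of $S'$.

\begin{lemma}[Transport of the ballot condition]\label{lem:transport}
Let $(R,S,S')$ be a chain. Let $B$ be the profile of $R$, and let
$U,U'$ be the upper profiles in the pair $(S,S')$. Write
\[
 \sw(R,S)=(\widetilde S,\widetilde R),\qquad \sw(S,S')=(T',T).
\]
\begin{enumerate}
\item $(R,S)$ is ballot if and only if $U_r\leq B_{r-1}$ for all $r\geq1$.
\item $(R,T')$ is ballot if and only if $U'_r\leq B_{r-1}$ for all $r\geq1$.
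\item $(\widetilde R,S')$ is ballot if and only if $(R,T')$ is ballot.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the preceding notation for $(S,S')$, and let $R$ run from $\tau$
to $\kappa$ with marks $v$.

Since $U_r\geq A_r$, the inequalities in~(1) imply that $(R,S)$ is
ballot. For the converse, only the indices with $\chi_r=1$ need
attention. For such an index, $\pi_{r+1}=\kappa_r$ and $u_{r+1}=1$.
Together with $\kappa_{r+1}\leq\tau_r-v_r$, this gives
\[
 A_{r+1}-A_r=\kappa_r-\kappa_{r+1}+1,\qquad
 B_r-B_{r-1}\leq\kappa_r-\kappa_{r+1}.
\]
Thus $A_{r+1}\leq B_r$ implies $A_r+1\leq B_{r-1}$, proving~(1).
Statement~(2) is statement~(1) for the chain $(R,T',T)$.

By~\eqref{eq:switched-profile} and Lemma~\ref{lem:profiles}, the
profile of $\widetilde R$ starts at $B_0$ and has $r$th term
$B_r-[\pi_{r+1}-\tau_r+v_r]_+$ for $r\geq1$.
Therefore $(\widetilde R,S')$ is ballot exactly when
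\[
 A'_r\leq B_{r-1},\qquad
 A'_{r+1}\leq B_r-(\pi_{r+1}-\tau_r+v_r)\qquad(r\geq1).
\]
In the second inequality, substitute
\[
 A'_{r+1}=A'_r+\rho_{r+1}-\pi_{r+1}+u'_{r+1},\qquad
 B_r=B_{r-1}+\kappa_r-\tau_r+v_r.
\]
It becomes $A'_r+p_r+u'_{r+1}\leq B_{r-1}$.
By Lemma~\ref{lem:profiles}, the two inequalities together say that
$U'_r\leq B_{r-1}$. Now~(3) follows from~(2).
\end{proof}

\begin{example}[A pair with an exceptional row]\label{ex:switch}
Take $\kappa=(2,1)$ and $\rho=(2,2)$. The index $1$ is tight, the
index $2$ is loose, and $m_2=1$. With zero offsets, there are five
pairs having exactly one nonzero mark:
\[
\begin{array}{c|c|c}
 \text{boxes of }S&\text{boxes of }S'&(y_2,y'_2,b_2,b'_2,\varepsilon_2)\\ \hline
 (1,2)&(2,2)&(1,1,1,0,0)\\
 (2,2)&(2,2)&(1,1,0,1,0)\\
 (2,1),(2,2)&\text{none}&(2,0,1,0,0)\\
 \text{none}&(2,1),(2,2)&(0,2,0,1,0)\\
 (2,1)&(2,2)&(1,1,0,0,1)
\end{array}
\]
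Row $2$ is exceptional in the third pair.
The switch exchanges the first two pairs, exchanges the next two,
and fixes the last.

Let $(S,S')$ be the second pair, and let $R$ be the unmarked strip
from $(1)$ to $(2,1)$ with offset $0$.
Then $\widetilde R$ occupies the two boxes of row $2$, so
$(\widetilde R,S')$ is not ballot.
An involution fixing $(S,S')$ would leave $T'$ in the box $(2,2)$,
and $(R,T')$ would be ballot. Hence Lemma~\ref{lem:transport}(3)
would fail for that involution.
\end{example}

\subsection{The counting formula}

Consider a chain $(S_1,S'_1,\ldots,S_n,S'_n)$ from $\varnothing$ to
$\nu$. Let $L_{i,r},U_{i,r},L'_{i,r},U'_{i,r}$ be the lower and upper
profiles in the pair $(S_i,S'_i)$.
Call the chain \emph{admissible} if
\begin{equation}\label{eq:admissible}
 U_{i+1,r}\leq L_{i,r-1},\qquad U'_{i+1,r}\leq L'_{i,r-1}
 \qquad(1\leq i<n,\ r\geq1).
\end{equation}
It has \emph{boundary} $(\lambda/\alpha,\mu/\beta)$ if every $S_i$ has
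type $(\lambda_i,\alpha_i)$ and every $S'_i$ has type $(\mu_i,\beta_i)$.

\begin{theorem}\label{thm:rule}
For skew shapes $P,Q$ with $n$ rows, the coefficient $d^{\,\nu}_{P,Q}$
is the number of admissible chains from $\varnothing$ to $\nu$ with
boundary $(P,Q)$.
\end{theorem}

\begin{proof}
Write $P=\lambda/\alpha$ and $Q=\mu/\beta$.
A \emph{growth diagram} assigns a partition to each point of
$\{0,\ldots,n\}^2$, with $\varnothing$ at $(0,0)$ and $\nu$ at $(n,n)$,
and a strip to each unit edge, as follows.
The edge from $(i-1,j)$ to $(i,j)$ has type $(\lambda_i,\alpha_i)$,
and the edge from $(i,j-1)$ to $(i,j)$ has type $(\mu_j,\beta_j)$.
The two increasing paths around each unit square are exchanged
by~$\sw$.

Fix an increasing lattice path from $(0,0)$ to $(n,n)$.
Every chain from $\varnothing$ to $\nu$ with the prescribed types
along this path extends to exactly one growth diagram.
Indeed, $\sw$ is a type-preserving involution, so the squares on each
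side of the path can be filled one at a time, and each new edge is
determined by a single square.

Lemma~\ref{lem:transport}(3), applied to the path
\[
 (i-1,j)\to(i,j)\to(i,j+1)\to(i+1,j+1),
\]
shows that the $i$th and $(i+1)$st horizontal edges form a ballot pair
at height $j$ if and only if they do so at height $j+1$.
The same argument applies to vertical edges.
Restriction to the path through $(n,0)$ and Lemma~\ref{lem:buch} now
show that $d^{\,\nu}_{P,Q}$ counts the growth diagrams in which any two
consecutive parallel edges form a ballot pair.

Restrict instead to the staircase
$(0,0)\to(1,0)\to(1,1)\to\cdots\to(n,n)$.
Denote its strips by $S_1,S'_1,\ldots,S_n,S'_n$, and write
$\sw(S_i,S'_i)=(T'_i,T_i)$.
The horizontal edges meeting at $(i,i)$ are $T_i$ and $S_{i+1}$.
By~\eqref{eq:switched-profile} and Lemma~\ref{lem:transport}(1), they
form a ballot pair exactly when $U_{i+1,r}\leq L_{i,r-1}$ for all $r$.
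The vertical edges meeting there are $S'_i$ and $T'_{i+1}$, and the
profile of $S'_i$ is $(L'_{i,r})_r$.
By Lemma~\ref{lem:transport}(2), they form a ballot pair exactly when
$U'_{i+1,r}\leq L'_{i,r-1}$ for all $r$.
These are the conditions~\eqref{eq:admissible}.
\end{proof}

\begin{remark}[Commutativity]
Switching all $n$ pairs $(S_i,S'_i)$ exchanges the two families of
inequalities in~\eqref{eq:admissible}. This gives a bijective proof of
$d^{\,\nu}_{P,Q}=d^{\,\nu}_{Q,P}$ that fixes every second partition of
the chain.
\end{remark}

\section{Log-concavity in \texorpdfstring{$K$}{K}-homology}\label{sec:concavity}

Throughout this section, skew shapes have $n$ rows, and the
order~\eqref{eq:order} is applied to them as vectors in $\ZZ^{2n}$.

\subsection{Symmetric slices}

Fix $\nu$, and put $h=\ell(\nu)+2$.
For an admissible chain from $\varnothing$ to $\nu$, let the pair
$(S_i,S'_i)$ run from $\kappa^{i-1}$ to $\kappa^i$.
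We add an index $i$ to the quantities attached to this pair.
The \emph{skeleton} $\sigma$ of the chain consists of the partitions
$\kappa^i$ and the integers
\[
 L_{i,0}+L'_{i,0},\qquad k_{i,r}=b_{i,r}+b'_{i,r},\qquad
 \varepsilon_{i,r}.
\]
The skeleton determines the tight indices of each pair and the
numbers $e_{i,r}$ and $m_{i,r}$.

Set $Y_{i,r}=L_{i,r-1}+b_{i,r}$. Let $Z$ be the integer vector with
coordinates $L_{i,r}$, for $0\leq r\leq h$, and $Y_{i,r}$, for
$1\leq r\leq h$. Define $Z'$ in the same way from the primed
quantities. By Lemma~\ref{lem:coordinates}(2) and~\eqref{eq:LU}, the sum
\[
 C_\sigma=Z+Z'
\]
depends only on $\sigma$. Define the coordinate projection
\[
 \partial Z=(L_{1,h},\ldots,L_{n,h},L_{1,0},\ldots,L_{n,0}).
\]
The boundary of the chain is then $(\partial Z,\partial Z')$.

\begin{proposition}\label{prop:slices}
For the skeleton $\sigma$ of an admissible chain, there is a
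difference set $\cP_\sigma$ such that the vector $Z$ identifies the
admissible chains having this skeleton with
\[
 \cS_\sigma=\cP_\sigma\cap(C_\sigma-\cP_\sigma).
\]
In particular, $\cS_\sigma$ is a difference set invariant under
$Z\mapsto C_\sigma-Z$, and $\partial$ has finite fibers on it.
\end{proposition}

\begin{proof}
Define $\cP_\sigma$ by two groups of inequalities.
For $1\leq i\leq n$ and $1\leq r\leq h$, require
$0\leq Y_{i,r}-L_{i,r-1}\leq1$ and
\[
 \begin{aligned}
 L_{i,r}-L_{i,r-1}&\geq e_{i,r-1}+k_{i,r}+\varepsilon_{i,r}
   &&\text{if $r$ is tight for pair $i$},\\
 L_{i,r}-Y_{i,r}&\geq e_{i,r-1}+\varepsilon_{i,r}
   &&\text{if $r$ is loose for pair $i$}.
 \end{aligned}
\]
For $1\leq i<n$ and $1\leq r<h$, require
\[
 \begin{aligned}
 Y_{i+1,r+1}+e_{i+1,r}&\leq L_{i,r-1}
   &&\text{if $r$ is tight for pair $i+1$},\\
 L_{i+1,r}&\leq L_{i,r-1}
   &&\text{if $r$ is loose for pair $i+1$}.
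 \end{aligned}
\]

Given an integer vector $Z$, put $Z'=C_\sigma-Z$.
These vectors determine the offsets and, through~\eqref{eq:LU} and
the definition of $Y$, the numbers $y,y',b,b'$ in the first $h$ rows.
Set all later coordinates equal to zero.
The first group of inequalities, for $Z$ and $Z'$, says that
$b,b'\in\{0,1\}$ and that conditions (3) and~(4) of
Lemma~\ref{lem:coordinates} hold.
Conditions (1) and~(2) then hold because $\sigma$ is the skeleton of a
chain. Hence the first group describes all chains with the data $\sigma$.

The second group, for $Z$ and $Z'$, is~\eqref{eq:admissible} for $r<h$.
All profiles are constant for $r\geq\ell(\nu)$, so the inequalities for
larger $r$ repeat those for $r=h-1$.
This proves the bijection.
The set $C_\sigma-\cP_\sigma$ is also a difference set, and hence so is
$\cS_\sigma$. The fibers are finite because only finitely many chains
of length $2n$ with given offsets end at $\nu$.
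\end{proof}

\subsection{The inequality}

\begin{theorem}\label{thm:main}
Let $P,Q,P',Q'$ be skew shapes with $(P,Q)\preceq(P',Q')$. Then
\[
 d^{\,\nu}_{P,Q}\leq d^{\,\nu}_{P',Q'}
\]
for every partition $\nu$. Equivalently,
$\hg_P\,\hg_Q\leq_g\hg_{P'}\,\hg_{Q'}$.
\end{theorem}

\begin{proof}
Fix $\nu$, and consider the finitely many skeletons $\sigma$ with
$\partial C_\sigma=P+Q=P'+Q'$.
Put $f_\sigma(x)=|\cS_\sigma\cap\partial^{-1}(x)|$.
Theorem~\ref{thm:rule} and Proposition~\ref{prop:slices} give
\[
 d^{\,\nu}_{P,Q}=\sum_\sigma f_\sigma(P),\qquad
 d^{\,\nu}_{P',Q'}=\sum_\sigma f_\sigma(P').
\]
The involution $Z\mapsto C_\sigma-Z$ shows that
$f_\sigma(P)=f_\sigma(Q)$ and $f_\sigma(P')=f_\sigma(Q')$.
By Lemma~\ref{lem:marginal},
\[
 f_\sigma(P)^2=f_\sigma(P)f_\sigma(Q)
 \leq f_\sigma(P')f_\sigma(Q')=f_\sigma(P')^2.
\]
Taking square roots and summing over $\sigma$ finishes the proof.
\end{proof}

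\begin{remark}
For partitions $\lambda,\mu,\lambda',\mu'$, the inner shapes contribute
zero coordinates. The hypothesis is therefore~\eqref{eq:order} for the
partitions padded with at least one zero.
The terms with $|\nu|=|P|+|Q|$ say that $s_{P'}s_{Q'}-s_Ps_Q$ is Schur
positive, as in \cite{speyer2026,ln2026skew}.
\end{remark}

In the following statements, $\vee$, $\wedge$, and rounding are taken
coordinatewise. Each of these operations produces skew shapes from
skew shapes.

\begin{corollary}\label{cor:classical}
For skew shapes $P$ and $Q$,
\[
 \hg_P\,\hg_Q\leq_g\hg_{P\vee Q}\,\hg_{P\wedge Q},\qquad
 \hg_P\,\hg_Q\leq_g
 \hg_{\lceil(P+Q)/2\rceil}\,\hg_{\lfloor(P+Q)/2\rfloor}.
\]
If $\gamma_1\geq\gamma_2\geq\cdots$ lists all parts of two partitions
$\lambda$ and $\mu$, then
\[
 \hg_\lambda\,\hg_\mu\leq_g
 \hg_{(\gamma_1,\gamma_3,\ldots)}\,\hg_{(\gamma_2,\gamma_4,\ldots)}.
\]
\end{corollary}

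\begin{proof}
Put $\eta=P-Q$ and $\eta'=P'-Q'$. When $P+Q=P'+Q'$,
condition~\eqref{eq:order} reads $|\eta'_k-\eta'_l|\leq|\eta_k-\eta_l|$.
It holds for the join and meet, where $\eta'_k=|\eta_k|$.
It also holds for the rounded midpoints, where $\eta'_k\in\{0,1\}$ is
the parity of $\eta_k$.

Up to sign, the $c^{\,\lambda}_{\alpha,\nu}$ are the Schubert structure
constants in the $K$-theory of Grassmannians \cite[Section~8]{buch2002}.
By Grassmannian duality, they are invariant under conjugating all three
partitions. Equation~\eqref{eq:skew-expansion}, applied to a
disconnected shape, gives the same invariance for $d^{\,\nu}_{\lambda,\mu}$.
The last inequality is the conjugate of the midpoint inequality.
\end{proof}

\begin{corollary}[Several factors]\label{cor:several}
Let $P_1,\ldots,P_k$ be skew shapes with sum $\Sigma$. Then
\[
 \prod_{j=1}^k\hg_{P_j}\ \leq_g\
 \prod_{j=1}^k\hg_{\lfloor(\Sigma+(j-1)\one)/k\rfloor}.
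\]
\end{corollary}

\begin{proof}
For $i<j$, replace $P_i$ and $P_j$ by their midpoint rounded down and
up, respectively. By Corollary~\ref{cor:classical}, the product weakly
increases. If the tuple changes, then either $\sum_l\|P_l\|^2$
decreases, or it stays the same and $\sum_l l\,\langle P_l,\one\rangle$
increases. Only finitely many tuples have bounded norm, so the process
stops. At that point every coordinate of $P_j-P_i$ is $0$ or $1$ for
$i<j$, which characterizes the shapes on the right.
\end{proof}

\subsection{Sums over convex families}

The slices can be intersected with further difference conditions.
This extends the inequality from single polynomials to sums, in the
spirit of the Schur positive correlation inequalities of
\cite{ccps2026,convexity2026}.

\begin{proposition}\label{prop:families}
Let $\cR\subseteq\ZZ^m\times\ZZ^{2n}$ be a difference set with finite
fibers over $\ZZ^m$, such that $P$ is a skew shape for every
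$(x,P)\in\cR$. Put
\[
 F_x=\sum_{P:\,(x,P)\in\cR}\hg_P.
\]
If $(x,y)\preceq(x',y')$, then $F_xF_y\leq_gF_{x'}F_{y'}$.
\end{proposition}

\begin{proof}
Fix $\nu$, and put $s=x+y$. For each skeleton $\sigma$, the conditions
\[
 Z\in\cS_\sigma,\qquad (z,\partial Z)\in\cR,\qquad
 \bigl(s-z,\partial(C_\sigma-Z)\bigr)\in\cR
\]
define a difference set of vectors $(z,Z)$, invariant under
$(z,Z)\mapsto(s-z,C_\sigma-Z)$.
Let $f_\sigma(z)$ be the finite number of its points over $z$.
By Theorem~\ref{thm:rule} and Proposition~\ref{prop:slices}, the
coefficient of $\hg_\nu$ in $F_zF_{s-z}$ is $\sum_\sigma f_\sigma(z)$,
with finitely many nonzero terms.
Symmetry and Lemma~\ref{lem:marginal} give
$f_\sigma(x)^2\leq f_\sigma(x')^2$, and we sum as before.
\end{proof}

For instance, the proposition applies to the interval sums
$F_{\lambda/\alpha}=\sum_{\alpha\subseteq\gamma\subseteq\lambda}\hg_{\gamma/\alpha}$.

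\subsection{Examples}

\begin{example}[Two single rows]
Let $n=1$, $P=(a)$, and $Q=(b)$. There is one pair of strips, from
$\varnothing$ to $\nu=(\nu_1,\nu_2)$, and~\eqref{eq:admissible} is empty.
Every positive index is tight, with $e_1=\nu_2$, $m_1=\nu_1-\nu_2$, and
$m_2=0$. The only coordinates are $y_1,y'_1\geq\varepsilon_1$, subject to
$y_1+y'_1=m_1+\varepsilon_1$, and we have $a=\nu_2+y_1$ and $b=\nu_2+y'_1$.
Therefore $d^{\,\nu}_{(a),(b)}=1$ exactly when
\[
 \varepsilon_1=a+b-|\nu|\in\{0,1\},\qquad
 \min\{a,b\}\geq\nu_2+\varepsilon_1,
\]
and it is zero otherwise. In other words,
\[
 g_{(a)}g_{(b)}
 =\sum_{j=0}^{\min\{a,b\}}g_{(a+b-j,\,j)}
  -\sum_{j=1}^{\min\{a,b\}}g_{(a+b-j,\,j-1)}.
\]
For fixed $a+b$, both sums gain terms as $\min\{a,b\}$ increases.
\end{example}

\begin{example}[A strict inequality below the top degree]
Let $n=2$ and $\nu=(2,1)$, and consider the four ways of writing
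$(3,1)=\lambda+\mu$ with nonempty partitions.
We display a tableau by listing its rows, separated by a slash.
The admissible chains are as follows:
\[
\begin{array}{c|c|c|c}
 \lambda&\mu&\kappa^1=(2)&\kappa^1=(2,1)\\ \hline
 (2,1)&(1,0)&\{1\}\{1,1'\}/\{2\}&\{1\}\{1\}/\{1',2\}\\
 (1,0)&(2,1)&\{1,1'\}\{1'\}/\{2'\}&\{1\}\{1'\}/\{1',2'\}\\
 (2,0)&(1,1)&\{1\}\{1,1'\}/\{2'\}&\text{none}\\
 (1,1)&(2,0)&\{1,1'\}\{1'\}/\{2\}&\text{none}
\end{array}
\]
Each of the last two columns belongs to one skeleton.
In the last column, $L_{1,1}=\lambda_1-1$ and $U_{2,2}=\lambda_2$, and
similarly for $\mu$. Thus~\eqref{eq:admissible} requires
$\lambda_1-\lambda_2\geq1$ and $\mu_1-\mu_2\geq1$, which excludes the
last two rows. We obtain
\[
 d^{\,(2,1)}_{(2),(1,1)}=1<2=d^{\,(2,1)}_{(2,1),(1)}.
\]
This agrees with the expansions
\[
 \begin{aligned}
 g_{(2)}\,g_{(1,1)}&=g_{(3,1)}+g_{(2,1,1)}-g_{(2,1)},\\
 g_{(2,1)}\,g_{(1)}&=g_{(3,1)}+g_{(2,2)}+g_{(2,1,1)}-2g_{(2,1)}.
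 \end{aligned}
\]
Their difference is $g_{(2,2)}-g_{(2,1)}=\hg_{(2,2)}+\hg_{(2,1)}$.
The classical inequality accounts for the first term, and the extra
slice accounts for the second.
\end{example}

\begin{thebibliography}{99}

\bibitem{ad1978}
R.~Ahlswede and D.~E. Daykin,
\emph{An inequality for the weights of two families of sets, their unions and intersections},
Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{bss1996}
G.~Benkart, F.~Sottile, and J.~Stroomer,
\emph{Tableau switching: algorithms and applications},
J. Combin. Theory Ser. A \textbf{76} (1996), 11--43.

\bibitem{buch2002}
A.~S. Buch,
\emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians},
Acta Math. \textbf{189} (2002), 37--78.

\bibitem{ccps2026}
S.~H. Chan, H.~Chen, I.~Pak, and D.~Soskin,
\emph{Correlation inequalities for Schur positivity},
arXiv:2606.06688.

\bibitem{convexity2026}
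\emph{Convexity and Schur positivity}, preprint, arXiv:2612.49094.

\bibitem{dp2007support}
G.~Dobrovolska and P.~Pylyavskyy,
\emph{On products of $\mathfrak{sl}_n$ characters and support containment},
J. Algebra \textbf{316} (2007), 706--714.

\bibitem{fflp2005}
S.~Fomin, W.~Fulton, C.-K. Li, and Y.-T. Poon,
\emph{Eigenvalues, singular values, and Littlewood--Richardson coefficients},
Amer. J. Math. \textbf{127} (2005), 101--127.

\bibitem{is2014}
T.~Ikeda and T.~Shimazaki,
\emph{A proof of $K$-theoretic Littlewood--Richardson rules by Bender--Knuth-type involutions},
Math. Res. Lett. \textbf{21} (2014), 333--339.

\bibitem{lpp2007}
T.~Lam, A.~Postnikov, and P.~Pylyavskyy,
\emph{Schur positivity and Schur log-concavity},
Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{lp2007hopf}
T.~Lam and P.~Pylyavskyy,
\emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians},
Int. Math. Res. Not. (2007), Art. ID rnm125.

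\bibitem{ln2026skew}
T.~Le and S.~Nguyen,
\emph{Skew hives, skew skeps, skew Schur log-concavity},
arXiv:2608.13544.

\bibitem{murota2003}
K.~Murota,
\emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{np2024}
S.~Nguyen and P.~Pylyavskyy,
\emph{Temperley--Lieb crystals}, arXiv preprint, 2024.

\bibitem{okounkov1997}
A.~Okounkov,
\emph{Log-concavity of multiplicities with application to characters of $U(\infty)$},
Adv. Math. \textbf{127} (1997), 258--282.

\bibitem{speyer2026}
D.~E. Speyer,
\emph{$L$-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy},
arXiv preprint, 2026.

\bibitem{stanley1999}
R.~P. Stanley,
\emph{Enumerative Combinatorics}, Vol.~2, with an appendix by S.~Fomin,
Cambridge University Press, Cambridge, 1999.

\bibitem{ty2009jdt}
H.~Thomas and A.~Yong,
\emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus},
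Algebra Number Theory \textbf{3} (2009), 121--148.

\bibitem{ty2011sum}
H.~Thomas and A.~Yong,
\emph{The direct sum map on Grassmannians and jeu de taquin for increasing tableaux},
Int. Math. Res. Not. (2011), no.~12, 2766--2793.

\end{thebibliography}

\end{document}
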